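\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\mathbf{z}}
\begin{document}

\title{Singular value functions under model uncertainty:\\ the PDE Assumption of agnostic control is false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a control problem in which the drift depends on an unknown parameter that has to be learned from the state. For the scalar linear quadratic case, Carruth, Eggl, Fefferman and Rowley constructed optimal Bayesian and regret-minimizing strategies under the assumption that the Bellman equation has a smooth solution, and they asked for a proof or a disproof of this assumption. We disprove it. For every horizon and every sufficiently large parameter interval, it fails on a nonempty open set of priors. Optimal Bayesian controls need not be unique, the value function need not be differentiable, and a robust problem with two regimes may be solvable only by randomization. The main tool is a stochastic maximum principle with a bound that is uniform in the prior.
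\end{abstract}

\textbf{MSC-classification}: 93E20, 93E35, 49L20, 35K65

\section{Introduction}

Hu and Wang \cite{HW} introduced a stochastic recursive control problem whose coefficients depend on a parameter $\theta\in\Theta$, which stands for an unknown market condition. Each $\theta$ gives a cost $y_\theta$, and the agent minimizes $\sup_{Q\in\mathcal Q}\int_\Theta y_\theta Q(d\theta)$. They proved a maximum principle with respect to a worst-case probability, and they solved a linear quadratic problem with two regimes by means of a Riccati equation. An extension to regime switching is given in \cite{HWX}.

In that model the control is adapted to the driving noise. An agent who does not know $\theta$ usually sees only the state. This leads to the system
\begin{align}\label{intro}
dx(t)=\big(b_\theta(x(t))+u(t)\big)dt+dW_\theta(t),\qquad
y_\theta=\E_\theta\left[\int_0^T\big(\ell_\theta(x(t))+|u(t)|^2\big)dt\right],
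\end{align}
where $u$ is chosen from the observed path. The control now also determines how fast $\theta$ is learned, which is the dual effect of Feldbaum \cite{Fe}. After a Girsanov transformation, \eqref{intro} is again a recursive problem, with state $dx=u\,dt+dW$ and generator $\ell_\theta(x)+|u|^2+\langle b_\theta(x),z\rangle$. For unbounded $b_\theta$, however, it violates the Lipschitz condition of \cite{HW}.

The basic example is scalar, with $b_\theta(x)=\theta x$, $\ell_\theta(x)=x^2$ and $|\theta|\le a_{\max}$. It is the subject of the theory of \emph{agnostic control} of Carruth, Eggl, Fefferman and Rowley \cite{C1,C2,C3}. They show that every prior has a unique optimal strategy, given by a deterministic feedback, and that one of these strategies minimizes the worst-case regret. These theorems are conditional on their \emph{PDE Assumption}, which says that a degenerate Bellman equation has a smooth solution with suitable growth. Their numerical simulations support the assumption, and proving or disproving it is the first of the open problems listed in \cite{C1}.

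Several related models are better understood. An unknown constant drift is treated explicitly in \cite{FG}. For separable drift uncertainty, Cohen, Knochenhauer and Merkel \cite{CKM} characterize the value function as a viscosity solution. In discrete time, discontinuous optimal learning policies were found numerically by Wieland \cite{Wi}. When the unknown parameter multiplies the control, Bene\v{s}, Karatzas and Rishel \cite{BKR} gave a Bayesian problem without a strict-sense optimal control. On the analytic side, Collot, Ghoul and Masmoudi \cite{CGM} showed that viscosity in a transverse direction need not prevent blow-up for the Burgers equation. None of these results decides the PDE Assumption.

We show that the assumption is false. Take two nearby unstable regimes, and tune the horizon so that only the more unstable one is worth stabilizing. If that regime is unlikely, the agent has two options: to stabilize at once, or to let the state grow until the regimes can be told apart. The value is asymptotically the minimum of two smooth functions. One expects the noise to smooth the resulting corner. But the noise moves the state and the posterior together, along a single vector field, and this field is tangent to the corner at one position. A supermartingale argument shows that a true singularity survives near that position.

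The paper has three results. The main one, Theorem \ref{main}, disproves the PDE Assumption for an open set of priors, and shows that uniqueness and differentiability fail as well. Theorem \ref{random} gives a linear quadratic robust problem with two regimes in which every optimal control has to randomize, in contrast with the example of \cite{HW}. Finally, Theorems \ref{MP} and \ref{robust} give existence, a maximum principle and a linear growth bound for \eqref{intro}, in any dimension and without any assumption on the Bellman equation.

Section 2 sets up the problem, and Section 3 derives the maximum principle. Section 4 contains the two negative results. Some standard arguments are collected in the appendix.

\subsubsection*{Notation.}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm, and $\varrho(x)=1+|x|$. The derivative $\partial_x\ell$ of a scalar function is a row vector. The set $\mathcal P(\Theta)$ of probabilities on $\Theta$ carries the weak topology. The constant $C$ may change from line to line. In Sections 2 and 3 it depends only on $L,T,n$. In Sections 4.1 and 4.2 it is absolute.

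\section{Formulation of the problem}

Let $\Theta$ be a compact metric space, $b_\theta:\R^n\to\R^n$ and $\ell_\theta:\R^n\to[0,\infty)$. The following conditions are in force throughout.
\begin{description}
\item[(H1)] $b_\theta$ and $\ell_\theta$ are $C^2$ in $x$. They and their first derivatives are continuous in $(\theta,x)$.
\item[(H2)] $b_\theta(0)$, $\ell_\theta(0)$, $\partial_x\ell_\theta(0)$, $\partial_xb_\theta$, $\partial^2_xb_\theta$ and $\partial^2_x\ell_\theta$ are bounded by a constant $L$.
\item[(H3)] $\mathcal Q\subset\mathcal P(\Theta)$ is nonempty, convex and compact. The functions $\theta\mapsto w_\theta>0$ and $\theta\mapsto c_\theta$ are continuous.
\end{description}
We work under a reference probability, as in Fleming and Pardoux \cite{FP}.

\begin{definition}
An admissible control on $[t,T]$ consists of a space $(\Omega,\F,(\F_s),\PP)$ satisfying the usual conditions, an $n$-dimensional $(\F_s)$-Brownian motion $W$ with $W(t)=0$, and a progressively measurable $\R^n$-valued process $u$ with $\int_t^T|u|^2ds<\infty$ a.s. It is called strong if the filtration is generated by $W$.
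\end{definition}

For an initial position $x$, define the state, the likelihood and the cost by
\begin{align*}
&x(s)=x+\int_t^su(r)dr+W(s),\qquad
m_\theta(s)=\exp\left(\int_t^s\langle b_\theta(x(r)),dW(r)\rangle-\frac12\int_t^s|b_\theta(x(r))|^2dr\right),\\
&y^u_\theta=\E\left[\int_t^Tm_\theta(s)\big(\ell_\theta(x(s))+|u(s)|^2\big)ds\right]\in[0,\infty].
\end{align*}
We take versions that are jointly measurable in $\theta$. The process $W$ is observable, and $\F_t$ may carry coin tosses. As in \cite{C1}, a control is \emph{tame} if $|u(s)|\le K\varrho(x(s))$ a.e.\ for some constant $K$.

If $y^u_\theta<\infty$, then $m_\theta$ is a martingale. Indeed, let $\sigma_k=T\wedge\inf\{s:\int_t^s|u|^2dr\ge k\}$. Novikov's condition on short intervals gives $\E[m_\theta(\sigma_k)]=1$, and $k\E[m_\theta(\sigma_k);\sigma_k<T]\le y_\theta^u$. Hence $\E[m_\theta(T)]=1$. Under $\PP_\theta=m_\theta(T)\PP$, the process $W_\theta=W-\int_t^\cdot b_\theta(x(r))dr$ is a Brownian motion, and we recover \eqref{intro}:
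\[
y^u_\theta=\E_\theta[\Gamma_\theta(t)],\qquad \Gamma_\theta(s):=\int_s^T\big(\ell_\theta(x(r))+|u(r)|^2\big)dr .
\]
Gronwall's inequality gives, for $t\le a\le s\le T$,
\begin{align}\label{gron}
\varrho(x(s))^2\le C\left(\varrho(x(a))^2+\sup_r|W_\theta(r)|^2+(s-a)\int_a^s|u|^2dr\right).
\end{align}

The robust problem, started at $(0,x_0)$, is to minimize
\[
J(u)=\sup_{Q\in\mathcal Q}\int_\Theta(w_\theta y_\theta^u-c_\theta)Q(d\theta).
\]
The choice $w=1$, $c=0$ is the criterion of \cite{HW}. Let $y_\theta^*$ be the optimal cost for known $\theta$. Then $\mathcal Q=\mathcal P(\Theta)$, $c=0$ and $w_\theta=(y^*_\theta+\gamma)^{-1}$ with $\gamma>0$ give the \emph{hybrid regret} of \cite{C1}.

The Bayesian problem with prior $\pi\in\mathcal P(\Theta)$ has the value
\[
V(t,x,\pi)=\inf_u\int_\Theta y^u_\theta\,\pi(d\theta).
\]
A minimizer is said to be \emph{optimal for} $(t,x,\pi)$. For a control with finite Bayesian cost, set $\PP^\pi(d\theta,d\omega)=\pi(d\theta)\PP_\theta(d\omega)$. The posterior $\pi_s$ given $\F_s$ is proportional to $m_\theta(s)\pi(d\theta)$. The conditional law under $\PP$ of $(W-W(s),u)$ on $[s,T]$, given $\F_s$, is a.s.\ the law of an admissible control. We call it the \emph{continuation} of $u$ at $s$.

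\begin{lemma}\label{DPP} Let $u$ have finite Bayesian cost for $(t,x,\pi)$, and let $s\in[t,T]$.
\begin{description}
\item[(i)] There are bounded strong controls $u^k$ such that $y^{u^k}\to y^u$ in $L^1(\pi)$.
\item[(ii)] $V$ is upper semicontinuous and nonincreasing in $t$, and $0\le V(t,x,\pi)\le C(T-t)\varrho(x)^2$.
\item[(iii)] $V(t,x,\pi)\le\E^\pi[\Gamma_\theta(t)-\Gamma_\theta(s)+V(s,x(s),\pi_s)]$. If $u$ is optimal, then its continuation at $s$ is a.s.\ optimal for $(s,x(s),\pi_s)$.
\end{description}
\end{lemma}
The proof is given in the appendix.

\section{Stochastic maximum principle}

We vary the state and the likelihood together, as is usual under partial observation (see \cite{Ta}). The main point is to obtain a bound that does not depend on the prior.

\subsection{Variational equation}

In this subsection, $u$ is optimal for $(t,x,\pi)$.

\begin{lemma}\label{L2}
$\E^\pi\big[\Gamma_\theta(t)^2+\sup_s\varrho(x(s))^4\big]\le C\varrho(x)^4$.
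\end{lemma}
\begin{proof}
Fix $[a,a+h]\subset[t,T]$. Put $B(s)=\int_a^s|u|^2dr$ and $B_k=B(a+h)\wedge k$. Lemma \ref{DPP} gives $\E^\pi[\Gamma_\theta(s)|\F_s]\le C\varrho(x(s))^2$. Together with \eqref{gron}, this yields
\begin{align*}
\E^\pi[B_k^2]&=2\E^\pi\int_a^{a+h}I_{\{B(s)<k\}}|u(s)|^2(B_k-B(s))ds\\
&\le C\E^\pi\Big[B_k\big(\varrho(x(a))^2+\sup|W_\theta|^2+hB_k\big)\Big].
\end{align*}
Take $Ch\le1/2$, apply the Cauchy--Schwarz inequality, and let $k\to\infty$. We get $\|B(a+h)\|_{L^2}\le C\|\varrho(x(a))^2\|_{L^2}$. By \eqref{gron}, $\sup_{[a,a+h]}\varrho(x(s))^2$ obeys the same bound. It remains to iterate over consecutive intervals.
\end{proof}

Define the adjoint quantities
\begin{align*}
&\Xi_\theta(s)=\int_s^T(\partial_x\ell_\theta(x(r)))^\top dr+\Gamma_\theta(s)\int_s^T(\partial_xb_\theta(x(r)))^\top dW_\theta(r),\\
&p(s)=\E^\pi[\Xi_\theta(s)|\F_s],\qquad p^u=\E^\pi[\Xi_\theta(t)].
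\end{align*}
The process $\Xi_\theta$ is continuous, and $\E^\pi[\sup_s|\Xi_\theta(s)|]\le C\varrho(x)^2$ by Lemma \ref{L2}. Hence $|p^u|\le C\varrho(x)^2$, and we may take $p(\cdot)$ right-continuous. For each $s\in[t,T]$, we have $p(s)=p^{u'}$ a.s., where $u'$ is the continuation at $s$.

Let $z\in\R^n$, and let $v,g$ be bounded progressively measurable processes. Write $\mathcal E$ for the stochastic exponential at time $T$. The \emph{variation} $(z,v,g)$ starts from $x+z$ and uses the control $u+v$, with reference probability $\mathcal E(-\int\langle g,dW\rangle)\PP$ and Brownian motion $W+\int_t^\cdot g\,dr$. Its state is $x(s)+\xi(s)$. Multiplying the two densities shows that its probability for the parameter $\theta$ is $D_\theta\PP_\theta$, where
\begin{align}\label{var}
\xi(s)=z+\int_t^s(v+g)dr,\qquad
D_\theta=\mathcal E\left(\int\big\langle b_\theta(x(r)+\xi(r))-b_\theta(x(r))-g(r),dW_\theta(r)\big\rangle\right).
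\end{align}

\begin{lemma}\label{variation}
If $|z|,|v|,|g|\le\delta\le1$, the Bayesian cost of the variation differs from $V(t,x,\pi)+\langle p^u,z\rangle$ by at most $C\varrho(x)^2\delta^2$. Moreover, $u(s)=-\frac12p(s)$, $ds\times d\PP$-a.e.
\end{lemma}
\begin{proof}
Put $M_\theta=\int_t^T\langle\partial_xb_\theta\,\xi-g,dW_\theta\rangle$. By (H2), the $L^2(\PP_\theta)$ norms of $D_\theta-1$ and $D_\theta-1-M_\theta$ are at most $C\delta$ and $C\delta^2$, respectively. The pathwise cost changes by $\int_t^T(\partial_x\ell_\theta\,\xi+2\langle u,v\rangle)ds+O(\delta^2)$. By Lemma \ref{L2}, the Bayesian cost therefore changes by
\[
\mathcal L(z,v,g)=\E^\pi\left[\int_t^T\big(\partial_x\ell_\theta\,\xi+2\langle u,v\rangle\big)ds+\Gamma_\theta(t)M_\theta\right],
\]
up to an error $C\varrho(x)^2\delta^2$. The functional $\mathcal L$ is linear, so optimality gives $\mathcal L(0,v,g)=0$. Thus $\mathcal L(z,v,g)=\mathcal L(z,0,0)=\langle p^u,z\rangle$.

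Now integrate by parts in $\mathcal L(0,v,0)$. Since $\Gamma_\theta(t)-\Gamma_\theta(s)$ is $\F_s$-measurable for each $\theta$, we obtain $\E^\pi\int_t^T\langle v,2u+p\rangle ds=0$ for all $v$. This proves the second assertion.
\end{proof}

In particular,
\begin{align}\label{super}
V(t,x+z,\pi)\le V(t,x,\pi)+\langle p^u,z\rangle+C\varrho(x)^2|z|^2,\qquad|z|\le1.
\end{align}

\subsection{Maximum principle}

\begin{theorem}\label{MP}
Every $(t,x,\pi)$ admits an optimal control. There is a constant $K=K(L,T,n)$ such that every optimal control satisfies
\[
u(s)=-\tfrac12p(s)\quad\text{and}\quad|u(s)|\le K\varrho(x(s)),\qquad ds\times d\PP\text{-a.e.}
\]
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{grad}
Let $\mathcal P_0\subset\mathcal P(\Theta)$ be stable under equivalent changes of measure. Suppose that an optimal control exists for all $t,x$ and all $\pi\in\mathcal P_0$. Then all these optimal controls satisfy $|p^u|\le C\varrho(x)$.
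\end{lemma}
\begin{proof}
For $\alpha>0$, put $\psi=\varrho+\alpha\varrho^2$. Let $\Lambda\le C/\alpha$ be the supremum of $|p^u|/\psi(x)$ over all these data and optimal controls. Applying \eqref{super} along fine subdivisions of a segment gives
\begin{align}\label{lip}
V(t,x'',\pi)-V(t,x',\pi)\le\Lambda|x''-x'|\max_{[x',x'']}\psi,\qquad\pi\in\mathcal P_0 .
\end{align}
Fix an optimal control with $p^u\neq0$. Set $r=\varrho(x)$, $z=-p^u/(r|p^u|)$ and $h=\delta^2/r^2$, where $\delta\in(0,1)$. By \eqref{super},
\begin{align}\label{drop}
|p^u|/r\le C+V(t,x,\pi)-V(t,x+z,\pi).
\end{align}
If $t+h>T$, then $V(t,x,\pi)\le C$, and so $|p^u|\le Cr$.

Otherwise, use the constant control $z/h$ on $[t,t+h]$. It costs at most $\delta^{-2}+C$ on this interval, and it leads to $x(t+h)=x+z+e$ with $\|e\|_{L^3(\PP^\pi)}\le C(rh+\sqrt h)\le C\delta/r$. Lemma \ref{DPP}(iii) and \eqref{lip} give
\[
V(t,x,\pi)\le\delta^{-2}+C+\E^\pi[V(t+h,x+z,\pi_{t+h})]+\Lambda\psi(x)\E^\pi[(2+|e|)^2|e|].
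\]
Since $V$ is an infimum of linear functions of the prior and $\E^\pi[\pi_{t+h}]=\pi$, the first expectation is at most $V(t+h,x+z,\pi)\le V(t,x+z,\pi)$. Inserting this in \eqref{drop}, we find in both cases that
\[
|p^u|\le(C+\delta^{-2})r+C\delta\Lambda\psi(x).
\]
Hence $\Lambda\le C+\delta^{-2}+C\delta\Lambda$. Choose $\delta$ with $C\delta\le1/2$, and let $\alpha\to0$.
\end{proof}

\begin{lemma}\label{stab}
Let $(t_k,x_k,\pi_k)\to(t,x,\pi)$. Let $u^k$ be optimal for $(t_k,x_k,\pi_k)$ and tame with a common constant. Then there is an optimal control $u$ for $(t,x,\pi)$ such that, along a subsequence, $p^{u^k}\to p^u$ and $y_\theta^{u^k}\to y_\theta^u$ for every $\theta$.
\end{lemma}
\begin{proof}
Take the limit $u$ from Lemma \ref{limit}(a), with all controls shifted to start at time $0$. It is tame. Let $\vartheta_k\to\vartheta$ a.s.\ be random parameters with laws $\pi_k,\pi$, independent of the controls. Put
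\[
F_k=m^k_{\vartheta_k}(T)\Gamma^k_{\vartheta_k}(0),\qquad F=m_\vartheta(T)\Gamma_\vartheta(0).
\]
The likelihoods and the integrals of $\ell$ converge in probability, and $u^k\to u$ weakly in $L^2$ a.s. Hence $(F-F_k)^+\to0$ in probability, and then in $L^1$. Upper semicontinuity of $V$ gives $\limsup\E[F_k]\le V(t,x,\pi)\le\E[F]$.

It follows that $F_k\to F$ in $L^1$ and that $u$ is optimal. Consequently $\int|u^k|^2ds\to\int|u|^2ds$ in probability, so $u^k\to u$ in $L^2$ in probability. Lemma \ref{limit}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MP}]
Add to $\Theta$ an isolated point $*$ with $b_*=0$ and $\ell_*=0$. If $\pi(\{*\})>0$, then $\E\int|u^k|^2ds$ is bounded along a minimizing sequence, and Lemma \ref{limit}(a) gives an optimal control. Apply Lemma \ref{grad} to this class of priors. Continuations are optimal and $u=-p/2$, so these optimal controls are tame with a constant depending only on $L,T,n$.

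For a general $\pi$, apply Lemma \ref{stab} to $\pi_k=(1-\frac1k)\pi+\frac1k\delta_*$. This gives existence for all priors. Lemma \ref{grad} now applies to the class of all priors, and the bound follows as before.
\end{proof}

\subsection{The robust problem}

\begin{theorem}\label{robust}
The robust cost $J$ has a minimizer. There is $\overline Q\in\mathcal Q$ such that, for every minimizer $\overline u$, the supremum in $J(\overline u)$ is attained at $\overline Q$ and $\overline u$ is optimal for the prior proportional to $w_\theta\overline Q(d\theta)$. In particular, $\overline u$ is tame and
\[
\int_\Theta w_\theta m_\theta(s)\big(2\overline u(s)+\E_\theta[\Xi_\theta(s)|\F_s]\big)\overline Q(d\theta)=0,\qquad ds\times d\PP\text{-a.e.}
\]
\end{theorem}
\begin{proof}
As in \cite{HW}, we use Sion's minimax theorem \cite{Si}. Let $\mathcal R$ be the set of laws of $(W,\int_0^\cdot u\,ds)$ for controls that are tame with the constant $K$ of Theorem \ref{MP}. This set is convex, and it is compact by Lemma \ref{limit}. By the same lemma, $F(u,Q)=\int(w_\theta y^u_\theta-c_\theta)Q(d\theta)$ is lower semicontinuous on $\mathcal R$ and continuous in $Q$. It is affine in each variable, so it has a saddle point $(u^*,\overline Q)\in\mathcal R\times\mathcal Q$.

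By Theorem \ref{MP}, $u^*$ minimizes $F(\cdot,\overline Q)$ among all admissible controls. Thus $J(u)\ge F(u,\overline Q)\ge F(u^*,\overline Q)=J(u^*)$ for every $u$, with equality throughout when $u$ minimizes $J$. The last assertion follows from Theorem \ref{MP}.
\end{proof}

\section{A linear quadratic robust control problem}

Let $n=1$, $b_\theta(x)=\theta x$, $\ell_\theta(x)=x^2$ and $\Theta=[-a_{\max},a_{\max}]$. For $\zeta=(\zeta_1,\zeta_2)$, let $\pi^\zeta$ be the probability proportional to $\exp(\theta\zeta_1-\frac12\theta^2\zeta_2)\pi(d\theta)$, and let $\overline a(\zeta)$ be its mean. The posterior stays in this family, with
\begin{align}\label{zeta}
dx=u\,ds+dW,\qquad d\zeta_1=x\,dW,\qquad d\zeta_2=x^2ds.
\end{align}
The Bellman equation for $V(t,x,\pi^\zeta)$ is
\begin{align}\label{HJB}
\partial_tS+\overline ax\partial_xS+\overline ax^2\partial_{\zeta_1}S+x^2\partial_{\zeta_2}S+\tfrac12\partial_x^2S+x\partial_x\partial_{\zeta_1}S+\tfrac12x^2\partial^2_{\zeta_1}S+x^2-\tfrac14(\partial_xS)^2=0,
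\end{align}
with $S=0$ at $t=T$. The hypothesis of \cite{C1,C3} reads as follows.

\begin{description}
\item[PDE Assumption.] Equation \eqref{HJB} has a nonnegative $C^{2,1}$ solution on $\{0\le t\le T,\ \zeta_2\ge0\}$, whose derivatives of order at most three grow at most polynomially, and $|\partial_xS|\le K'(1+|x|)$ for some constant $K'$.
\end{description}

\begin{theorem}\label{main}
For every $T>0$ there are numbers $0<a_0<a_1$ with the following property. Whenever $a_{\max}\ge a_1$, the prior $\pi_*=\frac12(\delta_{a_0}+\delta_{a_1})$ has an open neighborhood $\mathcal O\subset\mathcal P(\Theta)$ such that:
\begin{description}
\item[(i)] for each $\pi\in\mathcal O$, there is a point $(t,x,\zeta)$ with $0<t<T$ and $\zeta_2>0$ at which two optimal controls for $(t,x,\pi^\zeta)$ have different costs $y_{a_0}$;
\item[(ii)] the PDE Assumption is false for each $\pi\in\mathcal O$;
\item[(iii)] for $\pi=\pi_*$, the function $V(t,x,\pi^\zeta)$ is not differentiable in $\zeta_1$ at that point.
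\end{description}
\end{theorem}

Being weakly open, $\mathcal O$ contains priors with smooth positive densities.

\begin{theorem}\label{random}
There are positive numbers $T,x_0,\gamma,a_0,a_1$ such that the hybrid regret
\[
J(u)=\max_{j=0,1}\frac{y^u_{a_j}}{y^*_{a_j}+\gamma}
\]
has a minimizer, but $\F_0$ is nontrivial for every minimizer. In particular, no minimizer is a nonanticipative function of the observed path $x(\cdot)$, and the infimum over strong controls is not attained.
\end{theorem}

\subsection{Two nearby regimes}

For $A>0$, the change of variables $\sqrt A\,x(s/A)$, $u(s/A)/\sqrt A$, $\theta/A$ preserves the dynamics and turns the cost into $\int(\kappa x^2+u^2)ds$, where $\kappa=A^{-2}$. For small $\e>0$, set
\[
N=\log(1/\e),\qquad T_\e=40N/\e,\qquad\kappa=\e^{40}e^{-2T_\e},\qquad\theta_0=1,\qquad\theta_1=1+\e .
\]
The original parameters will be $a_j=A\theta_j$. Since $T_\e/A\to0$, the rescaled interval $[0,T_\e]$ can be placed at the end of any given horizon. Until the proof of Theorem \ref{main}, we work in the rescaled variables on $[0,T_\e]$, and we write the index $j$ for $\theta_j$.

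Let $P_j$ solve the Riccati equation $-\dot P_j=2\theta_jP_j-P_j^2+\kappa$ with $P_j(T_\e)=0$. With $\chi=(\theta_j^2+\kappa)^{1/2}$,
\[
P_j(s)=\frac{(\chi+\theta_j)(1-e^{-2\chi(T_\e-s)})}{1+(\chi+\theta_j)^2\kappa^{-1}e^{-2\chi(T_\e-s)}} .
\]
The equation also gives $P_j(s)\le\kappa e^{2\theta_j(T_\e-s)}$. Since $\kappa e^{2\theta_1T_\e}=\e^{-40}$, we obtain
\begin{align}\label{ric}
0\le P_0(s)\le\e^{40}e^{-2s},\qquad0\le P_1\le2+3\e,\qquad\int_0^{T_\e}P_1ds\le CN,\qquad P_1=2+O(\e)\text{ on }[0,10N].
\end{align}
For a tame control started at $(t,x)$, It\^o's formula gives
\begin{align}\label{regret}
y^u_j=y_j^*+\E_j[R_j],\qquad y_j^*=P_j(t)x^2+\int_t^{T_\e}P_jds,\qquad R_j=\int_t^{T_\e}\big(u(s)+P_j(s)x(s)\big)^2ds .
\end{align}

In this subsection, $\pi$ is a prior on $\{\theta_0,\theta_1\}$ with odds $\mu=\pi(\{\theta_1\})/\pi(\{\theta_0\})$. Define
\[
X=\sqrt\e\,x,\qquad Y=\frac{4N}{\e}\mu,\qquad r_0=\e\E_0[R_0],\qquad r_1=\frac{\e^2}{4N}\E_1[R_1].
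\]
By Theorem \ref{MP} and \eqref{regret}, the optimal controls are the tame minimizers of $r_0+Yr_1$. We consider initial data in the range
\begin{align}\label{box}
0\le t\le1,\qquad\sqrt{7/4}\le X\le\sqrt3,\qquad1\le Y\le3 .
\end{align}

\begin{lemma}\label{upper}
As $\e\to0$, uniformly in the range \eqref{box}, every optimal control satisfies
\[
r_0+Yr_1\le2\min(X^2,Y)+o(1),\qquad\|R_1\|_{L^2(\PP_1)}\le CN\e^{-2}.
\]
\end{lemma}
\begin{proof}
{\bf Step 1 (Stabilizing at once).} The feedback $u=-P_1x$ has $r_1=0$. It satisfies $\frac d{ds}\E_j[x^2]=2(\theta_j-P_1)\E_j[x^2]+1$, so $\E_0[x(s)^2]\le\E_1[x(s)^2]$. Hence $\E_0[R_0]\le y_0^u\le y_1^u=y_1^*$, and \eqref{ric} gives $r_0\le2X^2+o(1)$.

{\bf Step 2 (Learning first).} We compare the regret with the posterior entropy, an idea found in Hijab \cite{Hi}. Put $\beta(s)=\pi_s(\{\theta_1\})$ and $\overline P=(1-\beta)P_0+\beta P_1$. For a tame control, the Bayesian regret is
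\begin{align}\label{bayes}
\frac{\E_0[R_0]+\mu\E_1[R_1]}{1+\mu}=\E^\pi\int_t^{T_\e}\Big[(u+\overline Px)^2+\beta(1-\beta)(P_1-P_0)^2x^2\Big]ds .
\end{align}
Under $\PP^\pi$ we have $d\beta=\e\beta(1-\beta)x\,d\overline W$, where $\overline W$ is the innovation Brownian motion. It\^o's formula for $H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$ yields
\[
\frac{\e^2}2\E^\pi\int_t^{T_\e}\beta(1-\beta)x^2ds\le H(\beta(t)).
\]
The feedback $u=-\overline Px$ is locally Lipschitz in $(x,\zeta)$ and has linear growth in $x$, so it defines a tame control. Using it, we see that from \emph{every} initial state
\begin{align}\label{entropy}
\text{the minimum of \eqref{bayes} is at most }\ 2(2+3\e)^2\e^{-2}H(\beta(t)).
\end{align}
In the range \eqref{box}, $H(\beta(t))=(1+o(1))\e Y/4$. Thus the minimum of $r_0+Yr_1$ is at most $2Y+o(1)$.

{\bf Step 3 (The second moment).} Let $u$ be optimal, and put $B(s)=\int_s^{T_\e}(u+\overline Px)^2dr$. Continuations are optimal, so \eqref{entropy} gives $\E^\pi[B(s)|\F_s]\le C\e^{-2}$. Also $\E^\pi[B(t)]\le C/\e$. Therefore
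\[
\E^\pi[B(t)^2]=2\E^\pi\int_t^{T_\e}(u+\overline Px)^2B(s)ds\le C\e^{-3},
\]
and so $\E_1[B(t)^2]\le CN\e^{-4}$.

Let $M=\e\int_t^\cdot(1-\beta)x\,dW_1$. Then $0\ge\log\beta=\log\beta(t)+M+\frac12\langle M\rangle$, so $\langle M\rangle(T_\e)\le CN+2|M(T_\e)|$. All moments are finite by tameness, and It\^o's isometry gives $\|\langle M\rangle(T_\e)\|_{L^2(\PP_1)}\le CN$. Finally, $R_1\le2B(t)+18\e^{-2}\langle M\rangle(T_\e)$.
\end{proof}

The next lemma says that an optimal control is asymptotically a mixture of these two options. It also identifies the initial action.

\begin{lemma}\label{dich}
Consider a sequence $\e\to0$, initial data in the range \eqref{box} converging to $(t,X,Y)$, and corresponding optimal controls $u$. Along a subsequence, there is $\lambda\in[0,1]$ such that
\[
r_0\to2X^2\lambda,\qquad r_1\to2(1-\lambda),\qquad\sqrt\e\,p^u\to4X\lambda .
\]
Moreover, $\lambda=1$ if $Y>X^2$, and $\lambda=0$ if $Y<X^2$.
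\end{lemma}
\begin{proof}
We suppress the dependence of the data on $\e$. Put $t_1=t+2N$, $t_2=t+9N$ and
\[
I=-\frac1x\int_t^{t_1}e^{t-s}u(s)ds .
\]

{\bf Step 1 (Lower bound for $r_0$).} By \eqref{ric}, $y_0^*=O(\e^{39})$. The Cauchy--Schwarz inequality and Lemma \ref{upper} give
\begin{align}\label{energy}
2\e x^2\E_0[I^2]\le\e\E_0\int_t^{T_\e}u^2ds\le r_0+o(1)\le C .
\end{align}
Along a subsequence, $r_j\to\overline r_j$, and the law of $I$ under $\PP_0$ converges weakly to a probability $\nu$. The means converge too, and $\overline r_0\ge2X^2\int i^2\nu(di)$. Set $\lambda=\nu(\{1\})$.

{\bf Step 2 (Lower bound for $r_1$).} Fix $\delta\in(0,1/4)$ and define
\[
\tau_1=\inf\{s\ge t:|x(s)|\ge\e^{-1+\delta}\},\qquad\tau_2=\inf\Big\{s\ge t:\int_t^su^2dr\ge\e^{-2+4\delta}\Big\}.
\]
Variation of constants gives
\[
x(t_1)=\e^{-2}\Big(x(1-I)+\int_t^{t_1}e^{t-s}dW_0(s)\Big).
\]
Since $x\to\infty$, we have $\liminf\PP_0(\tau_1\le t_1)\ge\nu(|i-1|>\eta)$ for every $\eta>0$. So this lower limit is at least $1-\lambda$. The relative entropy of $\PP_0$ with respect to $\PP_1$ on $\F_{\tau_1\wedge t_1}$ is
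\[
\frac{\e^2}2\E_0\int_t^{\tau_1\wedge t_1}x(s)^2ds\le N\e^{2\delta}\to0 .
\]
By Pinsker's inequality, $\liminf\PP_1(\tau_1\le t_1)\ge1-\lambda$.

On the event $\{\tau_1\le t_1,\ \tau_2>t_2\}$ we have, for $s\in[\tau_1,t_2]$,
\[
|x(s)|\ge e^{\theta_1(s-\tau_1)}\big(\e^{-1+\delta}-\e^{-1+2\delta}-G\big),\qquad G=\sup_{s\ge\tau_1}\Big|\int_{\tau_1}^se^{-\theta_1(r-\tau_1)}dW_1(r)\Big| .
\]
Here $G$ is bounded in $L^2(\PP_1)$. If in addition $G\le\frac14\e^{-1+\delta}$, then $|x(s)|\ge\e^{-6}$ on $[t_2-1,t_2]$ for small $\e$, and \eqref{ric} gives $R_1\ge\e^{-12}$. Since $\E_1[R_1]\le CN\e^{-2}$, the $\PP_1$-probability of the event tends to zero. Together with \eqref{energy}, this shows that
\[
\liminf\PP_1(\tau_2\le t_2)\ge1-\lambda,\qquad\PP_0(\tau_2\le t_2)\le C\e^{1-4\delta}.
\]

Thus $\{\tau_2\le t_2\}$ is a test between the two regimes, and we argue as in Wald's bound for sequential tests \cite{Wa}. The relative entropy of $\PP_1$ with respect to $\PP_0$ on $\F_{\tau_2\wedge t_2}$ dominates that of the outcome of the test:
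\begin{align*}
\frac{\e^2}2\E_1\int_t^{\tau_2\wedge t_2}x(s)^2ds&\ge\PP_1(\tau_2\le t_2)\log\frac1{\PP_0(\tau_2\le t_2)}-\log2\\
&\ge\big((1-4\delta)(1-\lambda)-o(1)\big)N .
\end{align*}
By \eqref{ric} and the triangle inequality,
\[
\E_1[R_1]^{1/2}\ge(2-o(1))\Big(\E_1\int_t^{\tau_2\wedge t_2}x(s)^2ds\Big)^{1/2}-\e^{-1+2\delta}.
\]
Let $\e\to0$ and then $\delta\to0$. We obtain $\overline r_1\ge2(1-\lambda)$.

{\bf Step 3 (Equality).} Steps 1 and 2 and Lemma \ref{upper} give
\[
2X^2\lambda+2Y(1-\lambda)+2X^2\int_{\{i\ne1\}}i^2\nu(di)\le\overline r_0+Y\overline r_1\le2\min(X^2,Y).
\]
The left side is at least the right side, so equality holds everywhere. Hence $\nu=\lambda\delta_1+(1-\lambda)\delta_0$ and $\E_0[I]\to\lambda$. All assertions follow, except the one on $p^u$.

{\bf Step 4 (The initial action).} For fixed $\e$, use the variation with $z=h$, $\xi(s)=he^{t-s}$, $g=\xi$ and $v=-2\xi$. In \eqref{var} we then have $D_0=1$ and $D_1=\mathcal E(\e\int\xi\,dW_1)$. By \eqref{regret}, its cost in regime $j$ is
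\[
P_j(t)(x+h)^2+\int_t^{T_\e}P_jds+\E_j\Big[D_j\int_t^{T_\e}\big(u+P_jx+(P_j-2)\xi\big)^2ds\Big].
\]
Differentiate at $h=0$ and apply Lemma \ref{variation}:
\begin{align*}
(1+\mu)p^u=\sum_{j=0,1}\mu^j\Big(2P_j(t)x+2\E_j\int_t^{T_\e}(u+P_jx)(P_j-2)e^{t-s}ds\Big)+\mu\e\E_1\Big[R_1\int_t^{T_\e}e^{t-s}dW_1\Big].
\end{align*}
Since $\mu\le C\e/N$, the term $j=1$ and the last term are $O(1)$, by Lemma \ref{upper} and the Cauchy--Schwarz inequality.

For $j=0$, note that $\E_0|x(s)|\le Ce^{s-t}\e^{-1/2}$ by \eqref{energy}. So, by \eqref{ric}, all terms containing $P_0$ are $o(1)$. By \eqref{energy}, the same holds for $\E_0\int_{t_1}^{T_\e}e^{t-s}u\,ds$. Therefore $(1+\mu)p^u=4x\E_0[I]+O(1)$, which completes the proof.
\end{proof}

\subsection{Formation of a singularity}

Lemma \ref{dich} shows that the rescaled regret tends to $2\min(X^2,Y)$. A corner in the limit does not by itself imply a singularity for positive $\e$. We now produce one.

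Let $\Theta$ be any compact interval containing $\theta_0,\theta_1$, and let $\pi_*=\frac12(\delta_{\theta_0}+\delta_{\theta_1})$. We describe $(t,x,\zeta)$ by the coordinates $\z=(t,X,Y,Z)$, where
\[
X=\sqrt\e\,x,\qquad Y=\frac{4N}\e\exp\Big(\e\zeta_1-\big(\e+\tfrac12\e^2\big)\zeta_2\Big),\qquad Z=\e\zeta_2 .
\]
For the prior $\pi_*^\zeta$, this agrees with the earlier definition of $Y$. Let $\mathcal B$ be the compact set given by \eqref{box} and $0\le Z\le1$.

For $\pi\in\mathcal P(\Theta)$, let $\mathcal G(\pi)$ be the set of triples $(\z,r_0,p^u)$, where $\z\in\mathcal B$, the control $u$ is optimal for $(t,x,\pi^\zeta)$, and $r_0=\e\E_0[R_0]$. By Theorem \ref{MP} and Lemma \ref{stab}, $\mathcal G(\pi)$ is compact. By the same results, $\pi_*$ has an open neighborhood $\mathcal O$ such that, for $\pi\in\mathcal O$, every point of $\mathcal G(\pi)$ is within distance $\e$ of $\mathcal G(\pi_*)$. Hence the assertions of Lemma \ref{dich} about $r_0$, $p^u$ and $\lambda$ remain true for arbitrary $\e$-dependent choices of $\Theta$ and $\pi\in\mathcal O$.

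For an optimal control, let
\[
r(s)=\e\E_0\Big[\int_s^{T_\e}(u+P_0x)^2ds'\,\Big|\,\F_s\Big].
\]
This is a $\PP_0$-supermartingale, which we take right-continuous. For each $s$, it a.s.\ equals the number $r_0$ of the continuation at $s$.

\begin{lemma}\label{tip}
There is $\e_0>0$, independent of $\Theta$, with the following property. For $\e\le\e_0$ and $\pi\in\mathcal O$, there is an interior point $\widehat\z$ of $\mathcal B$, with time coordinate $\widehat t$, such that:
\begin{description}
\item[(a)] some optimal control at $\widehat\z$ has $r_0=3$;
\item[(b)] no optimal control at $\widehat\z$ has $r(\widehat t\,)=3$ almost surely.
\end{description}
Moreover, $\widehat\z\to\z_*=(\frac12,\sqrt2,2,\frac12)$ as $\e\to0$.
\end{lemma}
\begin{proof}
Consider the function
\[
\Phi(\z)=\log Y-\tfrac12X^2-(t-\tfrac12)^2-(Z-\tfrac12)^2 .
\]
By \eqref{zeta}, both $\log Y$ and $\frac12X^2$ have martingale part $\e\int x\,dW$. So $\Phi(\z(s))$ is absolutely continuous along every trajectory, with derivative
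\begin{align}\label{speed}
\phi(\z,u)=-X\sqrt\e\,u-X^2-\tfrac\e2(1+X^2)-2(t-\tfrac12)-2(Z-\tfrac12)X^2 .
\end{align}
All limits below are uniform in $\Theta$ and $\pi\in\mathcal O$.

{\bf Step 1 (The choice of $\widehat\z$).} Let $\mathcal S$ be the compact set of points of $\mathcal B$ at which some optimal control has $r_0\le3$. By Lemma \ref{dich}, each fixed point of $\mathcal B$ with $Y<X^2$ belongs to $\mathcal S$ for small $\e$. Each limit of points of $\mathcal S$ satisfies $Y\le X^2$, since otherwise $r_0\to2X^2\ge7/2$.

Let $\widehat\z$ maximize $\Phi$ on $\mathcal S$. On $\mathcal B\cap\{Y\le X^2\}$, the function $\Phi$ has the unique maximizer $\z_*$, which is a limit of points with $Y<X^2$. Hence $\widehat\z\to\z_*$. In particular, $\widehat\z$ is an interior point of $\mathcal B$ for small $\e$.

{\bf Step 2 (Proof of (a)).} Some optimal control at $\widehat\z$ has $r_0\le3$. Increasing $Y$ slightly increases $\Phi$, and so gives points outside $\mathcal S$. By compactness of $\mathcal G(\pi)$, some optimal control at $\widehat\z$ has $r_0\ge3$. Choosing between the two with a suitably biased coin gives an optimal control with $r_0=3$.

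{\bf Step 3 (Proof of (b)).} Lemma \ref{dich} shows that $\frac12X\sqrt\e\,p^u-r_0\to0$ uniformly on $\mathcal G(\pi)$. By \eqref{speed}, all optimal controls at $\widehat\z$ with $r_0=3$ therefore satisfy
\[
\phi(\widehat\z,-\tfrac12p^u)=3-2+o(1)>\tfrac12
\]
for small $\e$. Fix such an $\e$, and suppose that an optimal control at $\widehat\z$ has $r(\widehat t\,)=3$ a.s.

By Theorem \ref{MP}, we may take $u=-p/2$, which is right-continuous. The continuation at $\widehat t$ is a.s.\ optimal and has $r_0=3$, so $\phi(\widehat\z,u(\widehat t\,))>1/2$ a.s. Let $d$ be half the distance from $\widehat\z$ to $\partial\mathcal B$, and put
\[
\tau=\inf\{s\ge\widehat t:\ \phi(\z(s),u(s))<\tfrac14\ \text{ or }\ |\z(s)-\widehat\z|>d\}.
\]
Then $\tau>\widehat t$ a.s. For $\widehat t<s\le\tau$, the point $\z(s)$ lies in the open set
\[
O=\{\z\in\operatorname{int}\mathcal B:\Phi(\z)>\Phi(\widehat\z)\},
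\]
which is disjoint from $\mathcal S$.

Continuations are optimal. Hence, almost surely, $r(s)>3$ for every rational $s$ with $\z(s)\in O$. Since $\z(\tau)\in O$ and $r$ is right-continuous, we also have $r(\tau)\ge3$. Choose a rational $s>\widehat t$ with $\PP_0(s<\tau)>0$. Optional stopping gives
\[
3=\E_0[r(\widehat t\,)]\ge\E_0[r(s\wedge\tau)]>3,
\]
which is a contradiction.
\end{proof}

We can now prove the two theorems.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Fix $\e\le\e_0$ with $T_\e/A<T$, and set $a_j=A\theta_j$. We use the same notation for $\mathcal O$ and $\widehat\z$ in the original variables.

(i) If every optimal control at $\widehat\z$ had $r_0=3$, then so would their continuations at $\widehat t$. This would give $r(\widehat t\,)=3$ a.s., contrary to Lemma \ref{tip}(b). In view of Lemma \ref{tip}(a), two optimal controls have different values of $r_0$, hence of $y_{a_0}$.

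(ii) Suppose that $S$ is as in the PDE Assumption. Under a tame control, $(x,\zeta)$ has finite moments of all orders. Under $\PP^{\pi^\zeta}$, the process $W-\int\overline a\,x\,ds$ is an $(\F_s)$-Brownian motion. It\^o's formula and \eqref{HJB} give
\[
\int_\Theta y_\theta^u\,\pi^\zeta(d\theta)=S(t,x,\zeta)+\E^{\pi^\zeta}\int_t^T\big(u(s)+\tfrac12\partial_xS(s,x(s),\zeta(s))\big)^2ds .
\]
The feedback $-\frac12\partial_xS$ is locally Lipschitz and bounded by a multiple of $1+|x|$. With this feedback, \eqref{zeta} has a pathwise unique global solution, and the resulting control is tame. Every optimal control is tame by Theorem \ref{MP}, so it must coincide with this feedback. All optimal controls then have the same law, which contradicts (i).

(iii) For $\pi=\pi_*$, the two controls in (i) have the same value of $r_0+Yr_1$, and so they have different values of $r_1$. Thus the concave function $Y\mapsto\min_u(r_0+Yr_1)$ has two different supporting lines at $\widehat\z$. Since
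\[
V=\frac{y_0^*+\mu y_1^*+\e^{-1}\min_u(r_0+Yr_1)}{1+\mu},
\]
the value function is not differentiable in $\zeta_1$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Take $\pi=\pi_*$ and $\e$ small. Use the position of $\widehat\z$ as the initial position, and the remaining time as the horizon. Let $\overline u$ be the control in Lemma \ref{tip}(a), with costs $\overline y_0,\overline y_1$. Lemma \ref{dich} applies with $\lambda=3/4$. Hence, as $\e\to0$,
\[
\overline y_0\sim3/\e,\qquad\overline y_1\sim2N/\e^2,\qquad0<y_0^*=O(\e^{39}),\qquad y_1^*\sim4/\e .
\]
So $1<\overline y_1/\overline y_0<y_1^*/y_0^*$, and there is $\gamma>0$ with $\overline y_0/(y_0^*+\gamma)=\overline y_1/(y_1^*+\gamma)$.

If $J(u)\le J(\overline u)$, then $y_j^u\le\overline y_j$ for $j=0,1$. The Bayesian optimality of $\overline u$ forces equality in both. Thus $\overline u$ minimizes $J$, and every minimizer is optimal at $\widehat\z$ with $r_0=3$. By Lemma \ref{tip}(b), its initial $\sigma$-field is nontrivial.

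Under a tame control, the law of $x(\cdot)$ is equivalent to that of a Brownian motion. By Blumenthal's law, its filtration has a trivial initial $\sigma$-field, and the same holds for $W$. So no minimizer is adapted to either filtration. Finally, Lemma \ref{DPP}(i) shows that the infimum over strong controls equals $J(\overline u)$.
\end{proof}

\begin{remark}{\upshape
The growth condition on the control in the PDE Assumption is satisfied by every optimal control, by Theorem \ref{MP}. It is the smoothness that fails. Our parameters are very large, namely $a_0=\e^{-20-40/\e}$, so there is no conflict with the simulations reported in \cite{C1}. We do not decide whether the assumption holds for small $a_{\max}$, or whether randomization can be necessary for the regret over a full interval $[-a_{\max},a_{\max}]$.
}\end{remark}

\appendix
\section{Appendix: Complementary proofs}

The coefficients do not depend on time. We therefore shift a control on $[t,T]$ to $[0,T-t]$ and extend it by zero to $[0,T]$, counting its cost only up to $T-t$.

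\begin{lemma}\label{limit}
Let $u^k$ be admissible from $(t_k,x_k)\to(t,x)$, with $\sup_k\E\int|u^k|^2ds<\infty$.
\begin{description}
\item[(a)] A subsequence can be realized on one probability space so that $(W^k,\int_0^\cdot u^kds)\to(W,\int_0^\cdot u\,ds)$ uniformly a.s., where $u$ is admissible. If $\theta_k\to\theta$, then $m^k_{\theta_k}\to m_\theta$ uniformly in probability, and $\liminf y^{u^k}_{\theta_k}\ge y^u_\theta$.
\item[(b)] Suppose also that $u^k\to u$ in $L^2(0,T)$ in probability, and that $\int_0^s|u^k|^2dr\le K+K\int_0^s\varrho(x^k)^2dr$ for all $s,k$. Then $y^{u^k}_{\theta_k}\to y^u_\theta$ and $\E_{\theta_k}[\Xi^k_{\theta_k}(0)]\to\E_\theta[\Xi_\theta(0)]$. These quantities are bounded uniformly in $k$ and in the parameter.
\end{description}
\end{lemma}
\begin{proof}
(a) The primitives $U^k$ of $u^k$ satisfy $|U^k(s)-U^k(r)|^2\le|s-r|\int|u^k|^2$. So the laws of $(W^k,U^k)$ are tight, and Skorokhod's theorem applies. In the limit, $W$ is a Brownian motion for the filtration of $(W,U)$.

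The functional $\int\varphi|\dot U|^2ds$ is lower semicontinuous under uniform convergence of $U$ and of the continuous weight $\varphi>0$. Taking $\varphi=1$ shows that $U$ has a square integrable derivative $u$. By \cite[Theorem 2.2]{KP}, It\^o integrals against Brownian motions converge uniformly in probability when the adapted continuous integrands and the integrators do. This gives the convergence of the likelihoods. Taking them as weights and using Fatou's lemma gives the inequality.

(b) By Gronwall's inequality, $\sup\varrho(x^k)^2+\Gamma^k_\theta(0)$ is bounded by a fixed multiple of $1+\sup|W^k|^2$, and also of $1+\sup|W_\theta^k|^2$. Hence $m^k_\theta$ is a martingale, $\E[m_\theta^k(T)\log m^k_\theta(T)]$ is bounded, and $\Gamma^k_\theta(0)$ and $\Xi^k_\theta(0)$ are bounded in $L^2(\PP_\theta)$. Their products with $m_\theta^k(T)$ are therefore uniformly integrable under $\PP$. These products converge in probability as in (a).
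\end{proof}

\begin{proof}[Proof of Lemma \ref{DPP}]
(i) Switch the control off at the time $\sigma_k$ of Section 2. This changes $y_\theta^u$ by at most $\E_\theta[\Gamma_\theta(\sigma_k)+C\varrho(x(\sigma_k))^2;\sigma_k<T]$, which tends to zero in $L^1(\pi)$ by \eqref{gron}. By Lemma \ref{limit}(b), we may then assume that $u$ is bounded, equals an $\F_{s_i}$-measurable variable $u_i$ on each interval $[s_i,s_{i+1})$ of a partition, and vanishes on the first interval.

The increments of $W$ after $s_i$ are independent of $\F_{s_i}$. So, without changing the law of $(W,u)$, we can write $u_i=g_i(W(\cdot\wedge s_i),\eta)$, where $\eta$ is a standard normal variable independent of $W$. After a further approximation, the $g_i$ are bounded and continuous. Replace $\eta$ by $W^1(t+h)/\sqrt h$. For small $h$ the resulting controls are strong, and $(W,W^1(t+h)/\sqrt h)\to(W,\eta)$ in law as $h\to0$. Skorokhod's theorem and Lemma \ref{limit}(b) give (i).

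(ii) By (i), $V$ is the infimum of the costs of bounded strong controls. These costs are continuous in $(t,x,\pi)$ and nonincreasing in $t$. The upper bound follows by taking $u=0$.

(iii) By separability and Lemma \ref{limit}(b), countably many bounded strong controls suffice in this infimum. Follow $u$ up to $s$. Then use the first of these controls that is $\delta$-optimal for $(s,x(s),\pi_s)$, driven by $W-W(s)$. Letting $\delta\to0$ gives the inequality.

By Bayes' rule, $\E^\pi[\Gamma_\theta(s)|\F_s]$ is the Bayesian cost of the continuation, so it is at least $V(s,x(s),\pi_s)$. If $u$ is optimal, the inequality just proved forces equality almost surely.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKR} V. E. Bene\v{s}, I. Karatzas and R. W. Rishel, The separation principle for a Bayesian adaptive control problem with no strict-sense optimal law, in \emph{Applied Stochastic Analysis}, Gordon and Breach, 1991, 121--156.
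\bibitem{C1} J. Carruth, M. F. Eggl, C. Fefferman and C. W. Rowley, Optimal agnostic control of unknown linear dynamics in a bounded parameter range, arXiv:2309.10138.
\bibitem{C2} J. Carruth, M. F. Eggl, C. Fefferman and C. W. Rowley, Controlling unknown linear dynamics with almost optimal regret, arXiv:2309.10142.
\bibitem{C3} J. Carruth, M. F. Eggl, C. Fefferman and C. W. Rowley, Almost optimal agnostic control of unknown linear dynamics, arXiv:2403.06320.
\bibitem{CKM} S. N. Cohen, C. Knochenhauer and A. Merkel, Optimal adaptive control with separable drift uncertainty, arXiv:2309.07091.
\bibitem{CGM} C. Collot, T.-E. Ghoul and N. Masmoudi, Singularity formation for Burgers equation with transverse viscosity, arXiv:1803.07826.
\bibitem{FG} C. Fefferman, B. Guill\'en Pegueroles, C. W. Rowley and M. Weber, Optimal control with learning on the fly: a toy problem, arXiv:2002.11578.
\bibitem{Fe} A. A. Feldbaum, Dual control theory I, \emph{Automat. Remote Control} 21 (1960), 874--880.
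\bibitem{FP} W. H. Fleming and E. Pardoux, Optimal control for partially observed diffusions, \emph{SIAM J. Control Optim.} 20 (1982), 261--285.
\bibitem{HWX} T. Hao, J. Wen and J. Xiong, Maximum principle of stochastic optimal control problems with model uncertainty, arXiv:2309.10454.
\bibitem{Hi} O. Hijab, The adaptive LQ regulator, arXiv:1901.04574.
\bibitem{HW} M. Hu and F. Wang, Maximum principle for stochastic recursive optimal control problem under model uncertainty, \emph{SIAM J. Control Optim.} 58 (2020), 1341--1370; arXiv:1909.03479.
\bibitem{KP} T. G. Kurtz and P. Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, \emph{Ann. Probab.} 19 (1991), 1035--1070.
\bibitem{Si} M. Sion, On general minimax theorems, \emph{Pacific J. Math.} 8 (1958), 171--176.
\bibitem{Ta} S. Tang, The maximum principle for partially observed optimal control of stochastic differential equations, \emph{SIAM J. Control Optim.} 36 (1998), 1596--1617.
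\bibitem{Wa} A. Wald, Sequential tests of statistical hypotheses, \emph{Ann. Math. Statist.} 16 (1945), 117--186.
\bibitem{Wi} V. Wieland, Learning by doing and the value of optimal experimentation, \emph{J. Econom. Dynam. Control} 24 (2000), 501--534.
\end{thebibliography}

\end{document}
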